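\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,xcolor}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{{\color{darkblue}\emph{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bd}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\renewcommand{\emptyset}{\varnothing}
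\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Steenrod operations via oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55U15, 55S10, 52C40, 52C22}

\begin{document}

\begin{abstract}
We determine all shortest formulas for cup-$i$ coproducts.
On a simplex with $m$ vertices, the $i$-th member of any local system of such coproducts has at least $\binom{m}{i+1}$ terms, and the systems attaining this bound are in bijection with flags of uniform chirotopes.
The correspondence of G.~Laplante-Anfossi and N.~J.~Williams with the higher Bruhat orders is the case where all members of the flag but the last are alternating.
At odd primes we prove a lower bound with the optimal order of growth, whose equality cases in degree zero are the triangulations of a product of two simplices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

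The cup product is commutative in cohomology, but not on cochains.
N.~E.~Steenrod \cite{Ste47} measured this failure by a sequence of coproducts $\Delta_0,\Delta_1,\dots$ on simplicial chains, each a homotopy between its predecessor and the opposite of its predecessor, and used them to define the Steenrod squares.
We call such a sequence a \emph{system}, and we call it \emph{local} if its values on a simplex only involve faces of that simplex.
All local systems give the same cohomology operations, but their formulas can look very different.

Oriented matroids are a combinatorial model for real vector configurations \cite{BLSWZ}.
A generic configuration is recorded by its \emph{chirotope}, the list of signs of its maximal minors.
Adding a coordinate to the vectors gives a \emph{lift} of the chirotope, and a sequence of successive lifts, starting from the positive chirotope of rank one, is a \emph{flag}.
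G.~M.~Ziegler \cite{Zie93} showed, in dual language, that the elements of the higher Bruhat orders of Yu.~I.~Manin and V.~Schechtman \cite{MS89} are the lifts of one particular chirotope, the alternating one.

G.~Laplante-Anfossi and N.~J.~Williams \cite{LW} proved that, when $\Delta_{i-1}$ is Steenrod's coproduct, the choices of $\Delta_i$ with fewest terms are indexed by the higher Bruhat order $\B([0,n],i+1)$.
Their classification thus covers a single step away from Steenrod's formulas.
They construct some coproducts for a second step, and leave open how to go further \cite[Sec.~4.3]{LW}.
In this paper, we remove the assumption on $\Delta_{i-1}$ and classify whole systems.

\begin{theorem*}[Theorems~\ref{thm:homotopy}, \ref{thm:bound} and~\ref{thm:all}, Corollary~\ref{cor:next}]
Consider systems $(\Delta_0,\dots,\Delta_k)$ on the chains of the $n$-simplex, over $\Z$ or $\Z/2\Z$.
\begin{enumerate}
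\item In a local system, $\Delta_i(S)$ has at least $\binom{|S|}{i+1}$ terms for every $i$ and every face~$S$.
\item The systems which never exceed this number of terms are automatically local, and are in explicit bijection with the flags $(\chi_1,\dots,\chi_{k+2})$ of uniform chirotopes on $[0,n]$.
\item Each of them can be continued indefinitely within this class.
The possible choices of $\Delta_{k+1}$ correspond to the lifts of $\chi_{k+2}$.
\end{enumerate}
\end{theorem*}

The main theorem of \cite{LW} is recovered from the alternating flag (Section~\ref{sec:compare}).
The oriented matroid axioms are in fact forced by a single coproduct: if one $\Delta_i$ in a local integral system attains the bound, then its commutator is an odd multiple of the signed sum of the cocircuits of a uniform oriented matroid, however long the earlier formulas are (Theorem~\ref{thm:single}).

We deduce a classification for all finite simplicial complexes (Section~\ref{sec:complexes}), and an answer to the question from \cite{LW} (Section~\ref{sec:reoriented}).
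We also find that Steenrod's formulas are the shortest natural ones, and are characterised by this up to signs and transpositions (Section~\ref{sec:natural}).
This complements the axiomatic characterisation of A.~Medina-Mardones \cite{Med18}.
For an odd prime $p$, we show that the cup-$(p,i)$ coproduct of the $n$-simplex needs at least $\binom{n+1}{i+p-1}$ terms, so that the formulas of R.~Kaufmann and A.~Medina-Mardones \cite{KM21} have the optimal order of growth in $n$ (Section~\ref{sec:odd}).

Several ingredients come from earlier work.
The dictionary between tensors and faces of a cube, with its signs, is that of \cite{LW}.
Our lower bound uses the parity induction of K.~Fan \cite{Fan52}, and the argument at odd primes is in the spirit of \cite{HSSZ}.
R.~\v{Z}ivaljevi\'c \cite{Ziv} showed that the cocircuits of a uniform oriented matroid represent a power of the first Stiefel--Whitney class, and suggested that there should be a homological representation theorem.
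Theorem~\ref{thm:single} gives such a converse; a different extremal characterisation is in \cite{GW94}.
Finally, realisable flags describe the orientations of framed simplices \cite{LMP}, and the higher-categorical structures studied there are closely tied to cup-$i$ coproducts \cite{Med20}.
These works make it natural to expect a realisable flag to give a system.
Our point is that every flag does so, and that there are no other shortest systems.

\subsection*{Outline}
Section~\ref{sec:back} fixes our conventions for coproducts and chirotopes.
In Section~\ref{sec:main} we construct the system of a flag, and then prove the lower bound and the classification.
Section~\ref{sec:imp} contains the applications and the results at odd primes.
Signs are checked in Appendix~\ref{sec:signs}.

\section{Background}\label{sec:back}

Throughout, $E:=[0,n]=\{0,\dots,n\}$.
We write $|L|_{>a}$ and $|L|_{<a}$ for the numbers of elements of $L$ greater and smaller than $a$, and we omit the braces around singletons.

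\subsection{Steenrod operations}

\subsubsection{Chain complexes}
Let $R$ be $\Z$ or $\Z/2\Z$, and let $C$ be the simplicial chain complex of the $n$-simplex over $R$.
Its basis consists of the \defn{faces}, that is, the non-empty sets $S\subseteq E$, oriented increasingly.
The faces contained in $S$ span a subcomplex $C(S)$.
On $C\ot C$ we have
\[
\bd(x\ot y)=\bd x\ot y+(-1)^{\deg x}x\ot\bd y,\qquad T(x\ot y)=(-1)^{\deg x\deg y}y\ot x.
\]
The \defn{terms} of an element of a free module are the basis elements with non-zero coefficient.
The \defn{support} of a basis element $X\ot Y$ is $X\cup Y$.

\subsubsection{Systems of coproducts}
A \defn{coproduct} of degree $i$ is a linear map $f\colon C\to C\ot C$ raising degrees by $i$.
We put $df:=\bd f-(-1)^if\bd$.
We say that $f$ is \defn{local} if $f(S)\in C(S)\ot C(S)$ for every face $S$.

\begin{definition}
A \defn{system} is a sequence $(\Delta_0,\dots,\Delta_k)$ of coproducts, with $\Delta_i$ of degree $i$, such that $\Delta_0(v)=v\ot v$ for all vertices $v$ and
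\begin{equation}\label{eq:homotopy}
d\Delta_i=(1+(-1)^iT)\Delta_{i-1}\qquad(0\leq i\leq k),
\end{equation}
where $\Delta_{-1}:=0$.
A coproduct $f$ of degree $i$ is \defn{minimal} if $f(S)$ has at most $\binom{|S|}{i+1}$ terms for every face $S$.
A system is local, or minimal, if all its members are.
\end{definition}

The word ``minimal'' will be justified by Theorem~\ref{thm:bound}.

\subsection{Oriented matroids}

\subsubsection{Chirotopes}
A \defn{sign map} of rank $r$ is an antisymmetric function from $r$-tuples of distinct elements of $E$ to $\{\pm1\}$.
For $r>n+1$ it is the empty function.
A set appearing in the argument is listed increasingly.
A sign map $\chi$ is a \defn{chirotope} if, for every $(r-2)$-set $K$ and all distinct $a,b,c,e\notin K$, the signs
\begin{equation}\label{eq:gp}
\chi(K,a,b)\chi(K,c,e),\quad \chi(K,b,c)\chi(K,a,e),\quad \chi(K,c,a)\chi(K,b,e)
\end{equation}
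are not all equal.
This condition is unchanged by permuting $a,b,c,e$.
All our chirotopes are thus uniform, and the pairs $\pm\chi$ are the uniform oriented matroids of rank $r$ \cite[Thm.~3.6.2]{BLSWZ}.
The \defn{cocircuits} are the sign vectors which vanish on an $(r-1)$-set $L$ and equal $\pm\chi(L,\cdot)$ elsewhere.

\subsubsection{Lifts and flags}
Let $\psi$ be a chirotope of rank $r\geq1$.
A sign map $\chi$ of rank $r+1$ is a \defn{lift} of $\psi$ if its extension to $E\cup\infty$ given by $\chi(L,\infty):=\psi(L)$ is a chirotope.
If $\psi$ comes from a vector configuration, the Bohne--Dress theorem \cite{RZ94} identifies its lifts with the fine zonotopal tilings of the zonotope generated by the vectors.

A \defn{flag} is a sequence $\F=(\chi_1,\dots,\chi_m)$, where $\chi_1$ is the rank one chirotope with constant value $+1$ and $\chi_{r+1}$ is a lift of $\chi_r$.
For instance, a generic real matrix with columns indexed by $E$ and positive first row gives a \defn{realisable} flag, in which $\chi_r$ records the signs of the maximal minors of the first $r$ rows.

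The next two lemmas are standard.
We prove them in the form that we need.

\begin{lemma}\label{lem:orders}
Let $\chi$ be a sign map of rank $r+1\geq2$.
\begin{enumerate}
\item Suppose that for each $(r-1)$-set $K$ there are a total order $\prec$ and signs $s(a)$ on $E\setminus K$ such that $\chi(K,a,b)=s(a)s(b)$ whenever $a\prec b$.
Then $\chi$ is a chirotope.
\item It is a lift of a chirotope $\psi$ of rank $r$ if and only if such orders exist with $s(a)=\psi(K,a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $a\prec b\prec c\prec e$.
After multiplication by $s(a)s(b)s(c)s(e)$, the signs \eqref{eq:gp} are $+,+,-$.

For (2), put $t(a,b):=\chi(K,a,b)\psi(K,a)\psi(K,b)$, which is antisymmetric.
Condition \eqref{eq:gp} with $e=\infty$ says that $t(a,b),t(b,c),t(c,a)$ are not all equal.
This holds for all $a,b,c$ exactly when the relation $t(a,b)=+1$ is a total order.
The conditions without $\infty$ then follow from (1), and those with $\infty\in K$ are the conditions on $\psi$.
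\end{proof}

\begin{lemma}\label{lem:lex}
Every chirotope $\psi$ of rank $r\geq1$ has a lift, namely the lexicographic one given by $\chi(v_0,\dots,v_r):=\psi(v_0,\dots,v_{r-1})$ for $v_0<\dots<v_r$.
\end{lemma}
\begin{proof}
Take an $(r-1)$-set $K$ and $a<b<c$ outside it, and let $t$ be as above.
If $c$ exceeds all elements of $K$, then $t(a,c)=\psi(K,c)=t(b,c)$, so $t(b,c)\neq t(c,a)$.
Otherwise $K=K'\cup e$ with $e=\max K>c$.
Then $\chi(K,a,b)\psi(K,c)=-\psi(K',a,b)\psi(K',c,e)$, and likewise for the cyclic permutations of $a,b,c$.
These three signs are not all equal, by \eqref{eq:gp} for $\psi$.
In both cases $t(a,b),t(b,c),t(c,a)$ are not all equal, and Lemma~\ref{lem:orders} applies.
\end{proof}

\subsubsection{Higher Bruhat orders}\label{sec:hbo}
The \defn{alternating} chirotope $\alpha_r$ has value $+1$ on all increasing $r$-tuples.
For $U\subseteq\binom{E}{i+2}$, let $\chi_U$ be the sign map with value $-1$ on the members of $U$ and $+1$ on the other $(i+2)$-sets.
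The elements of $\B(E,i+1)$ are the sets $U$ such that, for every $(i+3)$-set $M$, the sequence $(\chi_U(M\setminus a))_{a\in M}$ changes sign at most once \cite[Thm.~4.1]{Zie93}.
For $\psi=\alpha_{i+1}$ and $M=K\cup\{a<b<c\}$, the signs $t(a,b),t(b,c),t(c,a)$ are $\chi_U(M\setminus c)$, $\chi_U(M\setminus a)$ and $-\chi_U(M\setminus b)$.
Hence $U\in\B(E,i+1)$ if and only if $\chi_U$ is a lift of $\alpha_{i+1}$.

\section{Coproducts from flags}\label{sec:main}

In this section, we translate \eqref{eq:homotopy} into an equation between chains in a cube.
Its shortest solutions turn out to be assembled from shortest paths between opposite vertices, and these paths supply the total orders of Lemma~\ref{lem:orders}.

A \defn{cell} is a sign vector $\sigma\in\{+,-,0\}^E$, viewed as a face of the cube $[-1,1]^E$.
Its \defn{direction} is its zero set $L$.
Let $Q_m$ be the free $R$-module on the cells with $|L|=m$, with the cubical boundary
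\[
\bd\sigma:=\sum_{l\in L}(-1)^{|L|_{>l}}(\sigma^{l,-}-\sigma^{l,+}),
\]
where $\sigma^{l,\pm}$ is obtained by setting the $l$-th entry to $\pm$.
Reversing all signs of a cell gives the \defn{opposite} cell $\ol\sigma$.
We extend this linearly, so that $\bd\ol c=-\ol{\bd c}$.
We write $\m$ for the vertex $(-,\dots,-)$.

A cell $\sigma$ of direction $L$ gives a local coproduct $\Delta^\sigma$ of degree $|L|-1$, as in \cite[Constr.~3.12]{LW}.
If $L\not\subseteq S$, then $\Delta^\sigma(S):=0$.
Otherwise, let $A$ and $B$ be the subsets of $S$ on which $\sigma$ is positive and negative, and set
\begin{equation}\label{eq:cell}
\Delta^\sigma(S):=(-1)^\varepsilon(L\cup A)\ot(L\cup B),\qquad
\varepsilon:=\sum_{b\in B}|A|_{<b}+\binom{|L|}{2}+|S||A|.
\end{equation}
A tensor with an empty factor is zero, so $\Delta^{\m}=\Delta^{\ol\m}=0$.
Up to sign, $\sigma\mapsto\Delta^\sigma(E)$ is a bijection from the other cells to the basis elements of support $E$.
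We define $\Delta^c$ for a chain $c$ by linearity.

The following reformulates \cite[Props.~3.3 and~3.6]{LW}.
A proof is given in Appendix~\ref{sec:signs}.

\begin{proposition}\label{prop:dictionary}
For $i\geq0$ and $c\in Q_{i+1}$, we have $d\Delta^c=\Delta^{\bd c}$ and $T\Delta^c=(-1)^i\Delta^{\ol c}$.
\end{proposition}

\begin{lemma}\label{lem:tower}
Suppose that chains $c_i\in Q_{i+1}$ satisfy
\begin{equation}\label{eq:tower}
c_{-1}=\m,\qquad \bd c_i=c_{i-1}-\ol{c_{i-1}}\qquad(0\leq i\leq k).
\end{equation}
Then $(\Delta^{c_0},\dots,\Delta^{c_k})$ is a local system.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:dictionary} gives \eqref{eq:homotopy}.
The coefficient of $v\ot v$ in $\Delta^{c_0}(v)$ is the sum of the coefficients in $c_0$ of the cells of direction $v$.
This equals the sum of the coefficients in $\bd c_0=\m-\ol\m$ of the vertices with negative $v$-th entry, which is $1$.
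\end{proof}

\begin{construction}\label{const}
Let $\psi$ and $\chi$ be sign maps of ranks $r$ and $r+1$.
For each $r$-set $L$, let $\sigma_L$ be the cell of direction $L$ with
\begin{equation}\label{eq:sigma}
\sigma_L(b):=-\psi(L)\chi(L,b)\qquad(b\notin L),
\end{equation}
and put $c(\psi,\chi):=\sum_{|L|=r}\psi(L)\sigma_L\in Q_r$.
For a flag $\F=(\chi_1,\dots,\chi_{k+2})$, we define
\[
\Delta_i^\F:=\Delta^{c(\chi_{i+1},\chi_{i+2})}\qquad(0\leq i\leq k).
\]
\end{construction}

Thus $\Delta_i^\F(E)$ contains one cocircuit of $\chi_{i+2}$ from each opposite pair, and $\chi_{i+1}$ decides which.
Let $\rho_L$ be the cell of direction $L$ with $\rho_L(b)=-\chi(L,b)$.
Whatever the value of $\psi(L)$, we have $\psi(L)(\sigma_L-\ol{\sigma_L})=\rho_L-\ol{\rho_L}$.
Therefore
\begin{equation}\label{eq:z}
c(\psi,\chi)-\ol{c(\psi,\chi)}=\sum_{|L|=r}(\rho_L-\ol{\rho_L})=:z(\chi)
\end{equation}
depends only on $\chi$.

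\subsection{Comparison to the higher Bruhat orders}\label{sec:compare}

For $U\in\B(E,i+1)$, the sequence $\F=(\alpha_1,\dots,\alpha_{i+1},\chi_U)$ is a flag by Section~\ref{sec:hbo}.
In $c(\alpha_{i+1},\chi_U)$ all coefficients are $1$.
Moreover, $\sigma_L(b)=+$ exactly when either $L\cup b\in U$ and $|L|_{>b}$ is even, or $L\cup b\notin U$ and $|L|_{>b}$ is odd.
This is the rule of \cite[Prop.~2.5]{LW}, so $\Delta_i^\F$ is the coproduct $\Delta_i^U$ of \cite[Constr.~3.2]{LW}.
In particular, the alternating flag gives the coproducts $\Delta_i^\emptyset$.
Up to sign, these are Steenrod's coproducts for even $i$ and their opposites for odd $i$ \cite[Thm.~3.5]{LW}.

\subsection{The homotopy formula}

The next proposition will give both directions of our bijection.

\begin{proposition}\label{prop:key}
Let $\psi$ be a chirotope of rank $r\geq1$, and let $c\in Q_r$ have at most one term in each direction.
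Then $\bd c=z(\psi)$ if and only if $c=c(\psi,\chi)$ for a lift $\chi$ of $\psi$.
This lift is unique.
\end{proposition}
\begin{proof}
If $r>n+1$, both $c$ and $z(\psi)$ vanish and the only lift is empty, so assume $r\leq n+1$.
Write $c=\sum_L\gamma_L\sigma_L$ with $\sigma_L$ of direction $L$, and fix an $(r-1)$-set $K$.
The cells of direction $K$ are the vertices of the cube graph $\Gamma_K$ on $\{\pm\}^{E\setminus K}$.
The cells of direction $K\cup a$ are the edges of $\Gamma_K$ which change the coordinate $a$.
The part of the equation $\bd c=z(\psi)$ in direction $K$ reads
\begin{equation}\label{eq:path}
\sum_{a\notin K}(-1)^{|K|_{>a}}\gamma_{K\cup a}\bigl(\sigma_{K\cup a}^{a,-}-\sigma_{K\cup a}^{a,+}\bigr)=\rho-\ol\rho,\qquad \rho(b):=-\psi(K,b).
\end{equation}

Consider the subgraph with edges $\sigma_{K\cup a}$, $a\notin K$.
The coefficients on the left of \eqref{eq:path} sum to zero on each of its connected components.
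So if \eqref{eq:path} holds, this subgraph connects $\rho$ to $\ol\rho$.
These vertices differ in every coordinate, and there is only one edge for each coordinate.
The edges therefore form a path from $\rho$ to $\ol\rho$ which changes every coordinate once.
Equivalently, there is a total order $\prec$ on $E\setminus K$ with
\begin{equation}\label{eq:order}
\sigma_{K\cup a}(b)=\begin{cases}-\psi(K,b)&\text{if }a\prec b,\\ \phantom{-}\psi(K,b)&\text{if }b\prec a.\end{cases}
\end{equation}
For such a path, \eqref{eq:path} holds exactly when each summand is the initial vertex of its edge minus the final vertex.
The initial vertex of $\sigma_{K\cup a}$ has $a$-th entry $-\psi(K,a)$.
So this means $(-1)^{|K|_{>a}}\gamma_{K\cup a}=\psi(K,a)$, that is, $\gamma_{K\cup a}=\psi(K\cup a)$ in $R$.

We have shown that $\bd c=z(\psi)$ if and only if $\gamma_L=\psi(L)$ for all $L$ and every $K$ has an order satisfying \eqref{eq:order}.
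Now let \eqref{eq:sigma} define a function $\chi$, antisymmetric in its first $r$ arguments.
Then \eqref{eq:order} says that $\chi(K,a,b)$ equals $\psi(K,a)\psi(K,b)$ for $a\prec b$, and its negative for $b\prec a$.
If this holds for all $K$, then $\chi$ is also antisymmetric in its last two arguments, and so is a sign map.
Both implications now follow from Lemma~\ref{lem:orders}.
Uniqueness follows from \eqref{eq:sigma}.
\end{proof}

\begin{theorem}\label{thm:homotopy}
For every flag $\F=(\chi_1,\dots,\chi_{k+2})$, the sequence $(\Delta_0^\F,\dots,\Delta_k^\F)$ is a minimal local system.
\end{theorem}
\begin{proof}
Put $c_i:=c(\chi_{i+1},\chi_{i+2})$.
Proposition~\ref{prop:key} gives $\bd c_i=z(\chi_{i+1})$.
This is $\m-\ol\m$ for $i=0$, and $c_{i-1}-\ol{c_{i-1}}$ for $i\geq1$ by \eqref{eq:z}.
Hence Lemma~\ref{lem:tower} applies.
By construction, $\Delta_i^\F(S)$ has one term for each $(i+1)$-subset of $S$.
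\end{proof}

\begin{example}
Let $n=3$ and $\F=(\alpha_1,\alpha_2,\chi_{\{012\}},\alpha_4)$.
The third member is the chirotope of a triangle with a point inside.
We obtain
\begin{align*}
\Delta_1^\F(0123)&=012\ot013-02\ot0123-0123\ot03\\
&\qquad+012\ot123-123\ot013-23\ot0123,\\
\Delta_2^\F(0123)&=0123\ot012-0123\ot013-023\ot0123-0123\ot123.
\end{align*}
Three terms of $\Delta_2^\F(0123)$ have bidegree $(3,2)$, whereas each $\Delta_2^U(0123)$ has two.
So $\Delta_2^\F$ is not of the form $\Delta_2^U$, even after renumbering the vertices.
\end{example}

\subsection{The lower bound}

The \defn{leading chain} of a local coproduct $f$ of degree $i\geq0$ is the unique $c\in Q_{i+1}$ such that $f(E)-\Delta^c(E)$ has no term of support $E$.

\begin{lemma}\label{lem:leading}
The leading chains $c_0,\dots,c_k$ of a local system, together with $c_{-1}:=\m$, satisfy \eqref{eq:tower}.
\end{lemma}
\begin{proof}
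The coproduct $f=\Delta_i-\Delta^{c_i}$ is local and $f(E)$ has no term of support $E$.
Hence neither do $df(E)$ and $Tf(E)$.
Comparing the terms of support $E$ in \eqref{eq:homotopy}, and using Proposition~\ref{prop:dictionary}, gives
\[
\Delta^{\bd c_i}(E)=\Delta^{c_{i-1}-\ol{c_{i-1}}}(E).
\]
For $i\geq1$ this is the claim.
For $i=0$ it shows that $\bd c_0$ is a combination of $\m$ and $\ol\m$.
Its coefficients sum to zero, so $\bd c_0=\mu(\m-\ol\m)$.
Reading off the coefficient of $\m$, we see that $\mu$ is the sum of the coefficients of the tensors $v\ot E$ in $\Delta_0(E)$.

Let $\eta\colon C\to R$ be the augmentation.
By locality, the chain map $(\eta\ot1)\Delta_0\colon C\to C$ sends each face $S$ to a multiple $\mu_SS$, and $\mu_E=\mu$.
Commuting with $\bd$ forces $\mu_S=\mu_{S\setminus v}$ for $|S|\geq2$ and $v\in S$.
Since $\mu_v=1$ for vertices, $\mu=1$.
\end{proof}

\begin{theorem}\label{thm:bound}
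Let $\Delta_i$ belong to a local system, and let $L\subseteq S$ with $|L|=i+1$.
Then the coefficients in $\Delta_i(S)$ of the tensors $X\ot Y$ with $X\cup Y=S$ and $X\cap Y=L$ have odd sum.
In particular, $\Delta_i(S)$ has at least $\binom{|S|}{i+1}$ terms.
If equality holds, all terms have support $S$ and there is exactly one for each $L$.
\end{theorem}
\begin{proof}
Restricting the system to $C(S)$, we may assume $S=E$.
Write $\langle c\rangle_L$ for the sum of the coefficients in a chain $c$ of the cells of direction $L$.
We claim that, for $a\notin K$,
\begin{equation}\label{eq:parity}
\bd c=c'-\ol{c'}\quad\Longrightarrow\quad\langle c\rangle_{K\cup a}\equiv\langle c'\rangle_K\pmod 2.
\end{equation}
To see this, add the coefficients on both sides of the cells with direction $K$ and positive $a$-th entry.
A cell of direction $K\cup a$ has one such facet, and any other cell has zero or two.
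So the left-hand side gives $\langle c\rangle_{K\cup a}$ modulo $2$.
Exactly one of two opposite cells of direction $K$ is counted, so the right-hand side gives $\langle c'\rangle_K$ modulo $2$.

Since $\langle\m\rangle_\emptyset=1$, Lemma~\ref{lem:leading} and \eqref{eq:parity} show inductively that $\langle c_i\rangle_L$ is odd.
\end{proof}

\begin{remark}
Locality is needed here.
For $n=2$, take the Alexander--Whitney coproduct on the vertices and on $02$ and $12$, and set $\Delta_0(01):=\Delta_0(02)-\Delta_0(12)$.
Then one can take $\Delta_0(012)=0$.
The saving on $012$ is paid for on $01$, and the next lemma shows that some such cost is unavoidable.
\end{remark}

\subsection{All minimal systems}

\begin{lemma}\label{lem:local}
Let $(\Delta_0,\dots,\Delta_i)$ be a system.
If $\Delta_0,\dots,\Delta_{i-1}$ are local and $\Delta_i$ is minimal, then $\Delta_i$ is local.
\end{lemma}
\begin{proof}
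We show that $\Delta_i(S)\in C(S)\ot C(S)$ by induction on $|S|$.
On a vertex $v$, the value is $v\ot v$ if $i=0$ and zero otherwise.
Let $|S|\geq2$.
By \eqref{eq:homotopy} and the induction hypothesis, $\bd\Delta_i(S)$ lies in $C(S)\ot C(S)$.

Let $f,g\colon E\to S$ be retractions.
They induce chain maps $C\to C(S)$, which kill the faces on which they are not injective.
The chain $(f\ot g)\Delta_i(S)$ has the same boundary as $\Delta_i(S)$, so using it in place of $\Delta_i(S)$ gives a local system on $C(S)$.
By Theorem~\ref{thm:bound}, it has at least $\binom{|S|}{i+1}$ terms.
Thus $f\ot g$ kills no term of $\Delta_i(S)$.

A face which has at least two vertices and is not contained in $S$ is killed by some retraction.
So each factor of a term $X\ot Y$ of $\Delta_i(S)$ is a vertex or lies in $S$.
As $|X|+|Y|=|S|+i+1$, a term outside $C(S)\ot C(S)$ can only be $v\ot S$ or $S\ot v$, with $v\notin S$ and $i=0$.
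Its boundary $v\ot\bd S$ or $\bd S\ot v$ cannot cancel, because no other term has $v$ in the same factor.
This contradicts $\bd\Delta_i(S)\in C(S)\ot C(S)$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $f$ be a coproduct with $df=0$ and $f(E)=0$.
If all terms of $f(S)$ have support $S$, for every face $S$, then $f=0$.
\end{lemma}
\begin{proof}
If $f(S)=0$, then $f(\bd S)=0$.
The values of $f$ on the facets of $S$ have different supports, so each is zero.
Now use descending induction from $E$.
\end{proof}

\begin{theorem}\label{thm:all}
Construction~\ref{const} is a bijection from the flags $(\chi_1,\dots,\chi_{k+2})$ on $E$ to the minimal systems $(\Delta_0,\dots,\Delta_k)$.
\end{theorem}
\begin{proof}
Let $(\Delta_0,\dots,\Delta_k)$ be minimal.
It is local by Lemma~\ref{lem:local}.
By Theorem~\ref{thm:bound}, all terms of $\Delta_i(S)$ have support $S$, and the leading chain $c_i$ has one term in each direction.

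Lemma~\ref{lem:leading} gives $\bd c_0=z(\chi_1)$.
Suppose that $\bd c_i=z(\chi_{i+1})$ for a chirotope $\chi_{i+1}$.
By Proposition~\ref{prop:key}, $c_i=c(\chi_{i+1},\chi_{i+2})$ for a unique lift $\chi_{i+2}$.
If $i<k$, then $\bd c_{i+1}=z(\chi_{i+2})$ by Lemma~\ref{lem:leading} and \eqref{eq:z}.
Hence there is exactly one flag $\F$ with $\Delta_i(E)=\Delta_i^\F(E)$ for all $i$.

Finally, if $\Delta_{i-1}=\Delta_{i-1}^\F$, then $d(\Delta_i-\Delta_i^\F)=0$ by Theorem~\ref{thm:homotopy}, and Lemma~\ref{lem:top} gives $\Delta_i=\Delta_i^\F$.
This induction starts from $\Delta_{-1}=0$.
\end{proof}

The set of flags does not depend on $R$.
So every minimal system modulo $2$ is the reduction of a unique minimal integral system.
Combining the theorem with Lemma~\ref{lem:lex} also gives the following.

\begin{corollary}\label{cor:next}
Let $(\Delta_0,\dots,\Delta_{i-1})$ be a minimal system with flag $(\chi_1,\dots,\chi_{i+1})$.
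The minimal coproducts $\Delta_i$ which extend it to a system are exactly the $\Delta^{c(\chi_{i+1},\chi)}$ with $\chi$ a lift of $\chi_{i+1}$.
There is always at least one.
\end{corollary}

For the alternating flag, these are the $\Delta_i^U$ with $U\in\B(E,i+1)$.
A choice of $\Delta_i$ with fewest terms has no more terms than $\Delta_i^\emptyset$, so we recover \cite[Thm.~3.10]{LW}.
For any realisable $\chi_{i+1}$, the choices are the fine zonotopal tilings of the corresponding zonotope.

\subsection{A single minimal coproduct}

We now ask for only one member of the system to be minimal.
The \defn{commutator} of $\Delta_i$ is $(1-(-1)^iT)\Delta_i$, the right-hand side of the next homotopy formula.

\begin{theorem}\label{thm:single}
Let $R=\Z$ and $1\leq i\leq n-1$.
If $(\Delta_0,\dots,\Delta_i)$ is a local system and $\Delta_i$ is minimal, then
\[
(1-(-1)^iT)\Delta_i=\kappa\,\Delta^{z(\chi)}
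\]
for a unique odd integer $\kappa>0$ and a unique chirotope $\chi$ of rank $i+2$.
Every such pair $(\kappa,\chi)$ occurs.
\end{theorem}
\begin{proof}
Let $c$ be the leading chain of $\Delta_i$.
By Lemma~\ref{lem:leading}, $z:=c-\ol c$ is a cycle.
By Theorem~\ref{thm:bound}, we can write uniquely $z=\sum_L\kappa_L(\rho_L-\ol{\rho_L})$, with $\rho_L$ of direction $L$ and $\kappa_L$ odd and positive.
Put $\chi(L,b):=-\rho_L(b)$, extended antisymmetrically in the first $i+1$ arguments.

Fix an $i$-set $K$ and let $m:=|E\setminus K|\geq2$.
In the graph $\Gamma_K$, let $\tau_a$ be the edge changing the coordinate $a$ whose other entries are $\tau_a(b)=-\chi(K,a,b)$.
Send a flow of size $\kappa_{K\cup a}$ along $\tau_a$ from $-$ to $+$, and along $\ol{\tau_a}$ from $+$ to $-$.
The equation $\bd z=0$ says that this flow is conserved at each vertex.
So these $2m$ edges contain a simple directed cycle.
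It changes each coordinate equally often in both senses, and hence contains a pair $\tau_a,\ol{\tau_a}$.
It therefore passes through two opposite vertices $s$ and $\ol s$.
Each arc between them has at least $m$ edges.
So the cycle uses all $2m$ edges, and each arc changes every coordinate once.

By conservation, $\kappa_{K\cup a}$ is independent of $a$.
Varying $K$, all $\kappa_L$ have the same value $\kappa$.
Let $\prec$ be the order in which the arc from $s$ to $\ol s$ changes the coordinates.
Its edge changing $a$ is $\tau_a$ if $s(a)=-$, and $\ol{\tau_a}$ otherwise, so has $b$-th entry $s(a)\chi(K,a,b)$.
Thus $\chi(K,a,b)$ is $s(a)s(b)$ for $a\prec b$, and $-s(a)s(b)$ for $b\prec a$.
It follows that $\chi$ is a sign map, and a chirotope by Lemma~\ref{lem:orders}.
Now $z=\kappa z(\chi)$, and Lemma~\ref{lem:top} applied to $(1-(-1)^iT)\Delta_i-\Delta^z$ gives the formula.

Conversely, given $(\kappa,\chi)$, put $c_i:=\kappa\,c(\alpha_{i+1},\chi)$.
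Then $c_i-\ol{c_i}=\kappa z(\chi)$ is a cycle, by Lemma~\ref{lem:lex} and Proposition~\ref{prop:key}.
Whenever $c_j-\ol{c_j}$ is a cycle, we have $\ol{\bd c_j}=-\bd c_j$.
No proper face of the cube is its own opposite, so $\bd c_j=c_{j-1}-\ol{c_{j-1}}$ for some $c_{j-1}$.
In this way we descend to $c_{-1}\in Q_0$, whose coefficients have odd sum by \eqref{eq:parity}.
Adding a multiple of $\m+\ol\m$, we may take this sum to be $1$.
Then $c_{-1}=\m+\bd h$ for some $h\in Q_1$.
Replacing $c_0$ by $c_0-h-\ol h$ and $c_{-1}$ by $\m$ gives a solution of \eqref{eq:tower}, with $c_i$ unchanged.
Lemma~\ref{lem:tower} provides the required system.
\end{proof}

\section{Implications of the classification}\label{sec:imp}

We first apply Theorem~\ref{thm:all} to the settings considered in \cite[Sec.~4]{LW}, and then turn to odd primes.

\subsection{Simplicial complexes}\label{sec:complexes}

Let $\Sigma$ be a simplicial complex with vertex set $E$.
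Systems on its chain complex are defined as before.
A \defn{flag on $\Sigma$} is a sequence of antisymmetric sign functions $\chi_r$ on the ordered simplices with $r$ vertices, which restricts to a flag on every simplex.

\begin{theorem}
The minimal systems $(\Delta_0,\dots,\Delta_k)$ on $\Sigma$ are in bijection with the flags $(\chi_1,\dots,\chi_{k+2})$ on $\Sigma$.
Each extends to a minimal system of any greater length.
\end{theorem}
\begin{proof}
Construction~\ref{const} commutes with restriction to a face, so a flag on $\Sigma$ gives a minimal system.
Conversely, the proof of Lemma~\ref{lem:local} shows that a minimal system on $\Sigma$ is local.
By Theorem~\ref{thm:all}, it then gives a unique flag on each simplex, and uniqueness makes these flags agree on common faces.
The last claim holds because the lift of Lemma~\ref{lem:lex} also commutes with restriction.
\end{proof}

\subsection{Natural formulas}\label{sec:natural}

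A \defn{natural system} consists of a system on the $n$-simplex for each $n$, compatible with the order-preserving face inclusions.
These are the formulas which can be applied uniformly to singular simplices.

\begin{corollary}
In a natural system, $\Delta_i([0,n])$ has at least $\binom{n+1}{i+1}$ terms.
If equality holds for all $i$ and $n$, then each $\Delta_i$ is, up to sign, Steenrod's coproduct or its opposite.
\end{corollary}
\begin{proof}
A natural system is local, so Theorem~\ref{thm:bound} applies.
In the case of equality, the system on each simplex comes from a unique flag.
By naturality, $\chi_r$ has the same value on all increasing tuples and for all $n$, so $\chi_r=\pm\alpha_r$.
Then $c(\chi_{i+1},\chi_{i+2})$ is, up to sign, $c(\alpha_{i+1},\alpha_{i+2})$ or its opposite.
We conclude by Proposition~\ref{prop:dictionary} and Section~\ref{sec:compare}.
\end{proof}

\subsection{Beyond the reoriented higher Bruhat orders}\label{sec:reoriented}

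Let $U\in\B(E,i+1)$, and let $\mathcal W$ be a maximal chain from $U$ to its complement in the higher Bruhat order reoriented at $U$.
By \cite[Constr.~4.8, Thm.~4.9]{LW}, there is a coproduct $\Delta_{i+1}^{\mathcal W}$ such that
\[
(\Delta_0^\emptyset,\dots,\Delta_{i-1}^\emptyset,\Delta_i^U,\Delta_{i+1}^{\mathcal W})
\]
is a system.
It is a signed sum of coproducts $\Delta^\sigma$, one for each direction, so this system is minimal.
The question raised there is how to describe the homotopies between $\Delta_{i+1}^{\mathcal W}$ and its opposite.

Theorem~\ref{thm:all} shows that $\Delta_{i+1}^{\mathcal W}=\Delta^{c(\chi_U,\chi_{\mathcal W})}$ for a lift $\chi_{\mathcal W}$ of $\chi_U$, which \eqref{eq:sigma} reads off from the terms.
By Corollary~\ref{cor:next}, the minimal homotopies in question correspond exactly to the lifts of $\chi_{\mathcal W}$, and Lemma~\ref{lem:lex} gives an explicit one.
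The same description applies at every later stage.

\subsection{Odd primes}\label{sec:odd}

Let $p$ be an odd prime and $R=\Z$.
In this subsection $T$ is the cyclic permutation of the factors of $C^{\ot p}$, with Koszul signs.
Put $\nu_i:=T-1$ for odd $i$, and $\nu_i:=1+T+\dots+T^{p-1}$ for even $i$.
A \defn{$p$-system} is a sequence of linear maps $\Delta_i\colon C\to C^{\ot p}$ of degree $i$ with
\[
\Delta_i(S)\in C(S)^{\ot p},\qquad\Delta_0(v)=v^{\ot p},\qquad d\Delta_i=\nu_i\Delta_{i-1},\qquad\Delta_{-1}:=0.
\]
Such cup-$(p,i)$ coproducts define the reduced power operations; see \cite{KM21}.

The \defn{weight} of $X_1\ot\dots\ot X_p$ is the function counting, for each vertex, the factors which contain it.
A weight $w$ is \defn{admissible} for $(S,i)$ if it vanishes outside $S$, takes values in $[1,p]$ on $S$, and has sum $|S|+i+p-1$.
The number of admissible weights is the coefficient of $t^{i+p-1}$ in $(1+t+\dots+t^{p-1})^{|S|}$.
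For $p=2$ this would be $\binom{|S|}{i+1}$.

\begin{theorem}\label{thm:odd}
In a $p$-system, $\Delta_i(S)$ has a term of every admissible weight $w$.
If $i\geq2$ is even and $w$ takes the value $2$, it has at least $(p+1)/2$ terms of weight $w$.
\end{theorem}
\begin{proof}
Let $P_w\subseteq C(S)^{\ot p}$ be spanned by the tensors of weight $w$.
Let $c_w$ be the component of $\Delta_i(S)$ in $P_w$, where $i$ is determined by the sum of $w$.
Write $\bd=\sum_v\bd_v$, where $\bd_v$ deletes the vertex $v$ and so lowers the weight by the indicator function $e_v$.
The $\bd_v$ square to zero, anticommute with each other, and commute with $T$.
If $w$ is admissible for $(S,i)$, locality gives
\begin{equation}\label{eq:weights}
\sum_{v\in S}\bd_vc_{w+e_v}=\nu_{i+1}c_w.
\end{equation}
We prove by induction on $i$ that, for all admissible $w$,
\begin{equation}\label{eq:claim}
c_w\notin\nu_iP_w+\sum_{v\in S}\bd_vP_{w+e_v}.
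\end{equation}

Let $i=0$.
In the exterior algebra on generators $x_v$, $v\in S$, let $D_v$ be the odd derivation $\bd/\bd x_v$ and let $D:=\sum_vD_v$.
Write $x_X$ for the increasing product over $X$, and define
\[
\lambda(X_1\ot\dots\ot X_p):=(Dx_{X_1})\cdots(Dx_{X_p}).
\]
This map preserves degrees and satisfies $\lambda T=\lambda$ and $\lambda\bd_v=-D_v\lambda$.
Its image lies in $\ker D$, which is zero in degree $|S|$ and is spanned by $Dx_S$ in degree $|S|-1$.
So $\lambda(c_w)=\mu_wDx_S$ for an integer $\mu_w$, while $\lambda$ maps the right-hand side of \eqref{eq:claim} into $p\Z\,Dx_S$.
It suffices to show that $\mu_w=1$.

This is clear for a vertex, so let $|S|\geq2$ and use induction on $|S|$.
If $w'$ is positive on $S$ with sum $|S|+p-2$, then $\sum_v\bd_vc_{w'+e_v}=0$.
Applying $\lambda$ and taking the coefficient of $x_{S\setminus\{u,v\}}$ gives $\mu_{w'+e_u}=\mu_{w'+e_v}$.
Hence $\mu_w$ has the same value $\mu$ for all admissible $w$.
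Next let $w'$ be admissible for $(S\setminus u,0)$.
Then $\sum_v\bd_vc_{w'+e_v}$ is the component of $\Delta_0(\bd_uS)$ of weight $w'$.
For $v\neq u$, the element $\lambda(c_{w'+e_v})$ is a multiple of $Dx_S$ not involving $x_u$, so is zero.
Applying $\lambda$ and the induction hypothesis therefore gives $-\mu D_uDx_S=DD_ux_S$, whence $\mu=1$.

For the step from $i$ to $i+1$, write a weight admissible for $(S,i+1)$ as $w+e_u$, with $w$ admissible for $(S,i)$.
Put
\[
M:=P_w\Big/\sum_{v\in S\setminus u}\bd_vP_{w+e_v}.
\]
This is a direct sum indexed by the set of positions of the factors containing $u$.
That set is a non-empty proper subset of $[1,p]$, and $p$ is prime, so $T$ permutes the summands freely.
Therefore $\ker\nu_{i+1}=\operatorname{im}\nu_i$ on $M$.
By \eqref{eq:weights}, we have $\bd_uc_{w+e_u}=\nu_{i+1}c_w$ in $M$.
Suppose that $c_{w+e_u}=\nu_{i+1}b+\sum_v\bd_vb_v$.
Then $\nu_{i+1}(c_w-\bd_ub)=0$ in $M$, so $c_w-\bd_ub\in\nu_iM$.
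This contradicts \eqref{eq:claim} for $w$, and completes the induction.
In particular, $c_w\neq0$ for all admissible $w$.

Finally, suppose that $i+1$ is even and $w(u)=1$, so that $M$ has $p$ summands.
The element $\bd_uc_{w+e_u}=\nu_{i+1}c_w$ of $M$ is $T$-invariant, and non-zero by \eqref{eq:claim}.
Hence all its $p$ components are non-zero.
Each term of $c_{w+e_u}$ contributes to at most two of them, which gives the second assertion.
\end{proof}

In particular, $\Delta_i([0,n])$ has at least $\binom{n+1}{i+p-1}$ terms.
For fixed $p$ and $i$, the coproduct of \cite{KM21} is a fixed sum of interval cut operations, each with at most $\binom{n+i+p-1}{i+p-1}$ terms.
So the least possible number of terms is $\Theta(n^{i+p-1})$.
The second assertion shows that, for $n\geq p$, there is no analogue in degree two of the systems with one term of each weight.
In degree zero there is a complete classification.

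\begin{theorem}
The maps $\Delta_0$ as above for which every $\Delta_0(S)$ has the least possible number $\binom{|S|+p-2}{p-1}$ of terms are in bijection with the triangulations, without new vertices, of the product of a $(p-1)$-simplex and an $n$-simplex.
\end{theorem}
\begin{proof}
Let $\Pi_S$ be the product of the simplices on $[1,p]$ and on $S$.
Match $X_1\ot\dots\ot X_p$ with the simplex on the vertices $(j,v)$ of $\Pi_S$ with $v\in X_j$.
By the usual description of the chains of a join, this identifies $C(S)^{\ot p}$, up to a shift by $p-1$ and the signs of basis elements, with the chains of the abstract simplex on $[1,p]\times S$ modulo the simplices missing some index $j$.

A triangulation of $\Pi_E$ restricts to each $\Pi_S$.
Send $S$ to the sum of the maximal simplices of this restriction, with the product orientation.
This gives a chain map $\Delta_0$.
All full-dimensional simplices on vertices of $\Pi_S$ have normalised volume $1$, and $\Pi_S$ has normalised volume $\binom{|S|+p-2}{p-1}$ \cite[Sec.~6.2]{DRS}.
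So $\Delta_0(S)$ has the stated number of terms.

Conversely, any $\Delta_0(S)$ is a combination of affine simplices whose boundary lies in the boundary of $\Pi_S$.
It therefore covers all generic points the same signed number $\delta_S$ of times.
Its boundary on the facet $\Pi_{S\setminus v}$ is $\pm\Delta_0(S\setminus v)$, so $\delta_S=\delta_{S\setminus v}$ for the product orientations.
By induction $\delta_S=1$, and the simplices cover $\Pi_S$.
If there are only $\binom{|S|+p-2}{p-1}$ of them, comparing volumes shows that they are full-dimensional with disjoint interiors, and so have coefficient $1$ when positively oriented.
A facet of one of them which is not in the boundary of $\Pi_S$ must cancel, and so is a facet of another.
A covering by simplices with disjoint interiors and this matching of facets is a triangulation \cite[Sec.~4.5]{DRS}.
Taking boundaries shows that the triangulation of $\Pi_E$ restricts to those of all $\Pi_S$.
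The two constructions are thus inverse.
\end{proof}

\begin{thebibliography}{BLSWZ99}

\bibitem[BLSWZ99]{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler, \emph{Oriented matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem[DRS10]{DRS} J.~A.~De Loera, J.~Rambau and F.~Santos, \emph{Triangulations: structures for algorithms and applications}, Springer, 2010.

\bibitem[Fan52]{Fan52} K.~Fan, A generalization of Tucker's combinatorial lemma with topological applications, \emph{Ann. of Math.} 56 (1952).

\bibitem[GW94]{GW94} B.~G\"artner and E.~Welzl, Vapnik--Chervonenkis dimension and (pseudo-)hyperplane arrangements, \emph{Discrete Comput. Geom.} 12 (1994).

\bibitem[HSSZ09]{HSSZ} B.~Hanke, R.~Sanyal, C.~Schultz and G.~M.~Ziegler, Combinatorial Stokes formulas via minimal resolutions, \emph{J. Combin. Theory Ser. A} 116 (2009).

\bibitem[KM21]{KM21} R.~M.~Kaufmann and A.~M.~Medina-Mardones, Cochain level May--Steenrod operations, \emph{Forum Math.} 33 (2021), arXiv:2010.02571.

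\bibitem[LMP25]{LMP} G.~Laplante-Anfossi, A.~M.~Medina-Mardones and A.~Padrol, Framed polytopes and higher categories, arXiv:2510.12937.

\bibitem[LW23]{LW} G.~Laplante-Anfossi and N.~J.~Williams, Steenrod operations via higher Bruhat orders, arXiv:2309.16481.

\bibitem[MS89]{MS89} Yu.~I.~Manin and V.~V.~Schechtman, Arrangements of hyperplanes, higher braid groups and higher Bruhat orders, \emph{Adv. Stud. Pure Math.} 17 (1989).

\bibitem[Med18]{Med18} A.~M.~Medina-Mardones, An axiomatic characterization of Steenrod's cup-$i$ products, arXiv:1810.06505.

\bibitem[Med20]{Med20} A.~M.~Medina-Mardones, An algebraic representation of globular sets, \emph{Homology Homotopy Appl.} 22 (2020), arXiv:1906.01011.

\bibitem[RZ94]{RZ94} J.~Richter-Gebert and G.~M.~Ziegler, Zonotopal tilings and the Bohne--Dress theorem, \emph{Contemp. Math.} 178 (1994).

\bibitem[Ste47]{Ste47} N.~E.~Steenrod, Products of cocycles and extensions of mappings, \emph{Ann. of Math.} 48 (1947).

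\bibitem[Zie93]{Zie93} G.~M.~Ziegler, Higher Bruhat orders and cyclic hyperplane arrangements, \emph{Topology} 32 (1993).

\bibitem[\v{Z}iv07]{Ziv} R.~T.~\v{Z}ivaljevi\'c, Oriented matroids and Ky Fan's theorem, arXiv:0710.1981.

\end{thebibliography}

\appendix

\section{Sign calculations}\label{sec:signs}

We prove Proposition~\ref{prop:dictionary}.
Let $\Lambda$ be the exterior algebra on generators $x_v,y_v$ for $v\in E$.
Let $D$ be the odd derivation sending every generator to $1$, and let $\theta$ be the automorphism exchanging $x_v$ and $y_v$.
Writing $x_X$ and $y_Y$ for increasing products, define
\[
\phi\colon\Lambda\to C\ot C,\qquad\phi(x_Xy_Y):=(-1)^{|Y|-1}X\ot Y.
\]
The identities $D(x_Xy_Y)=(Dx_X)y_Y+(-1)^{|X|}x_XDy_Y$ and $\theta(x_Xy_Y)=(-1)^{|X||Y|}x_Yy_X$ give
\begin{equation}\label{eq:phi}
\bd\phi=\phi D,\qquad T\phi=-\phi\theta.
\end{equation}

Let $\sigma$ be a cell of direction $L$, and put $\omega_L:=\prod_{l\in L}x_ly_l=(-1)^{\binom{|L|}{2}}x_Ly_L$.
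Let $f$ be the algebra map which sends $x_v$, for $v\notin L$, to $x_v$ if $\sigma(v)=+$ and to $y_v$ if $\sigma(v)=-$.
Define a linear map on the subalgebra generated by the $x_v$ by
\[
G_\sigma(x_Lx_N):=\omega_Lf(x_N)\quad(N\subseteq E\setminus L),\qquad G_\sigma(x_S):=0\quad(L\not\subseteq S).
\]

\begin{lemma}\label{lem:sign}
We have $\Delta^\sigma(S)=(-1)^{|S|-1}\phi G_\sigma(x_S)$.
\end{lemma}
\begin{proof}
We may assume $S=L\sqcup A\sqcup B$, as in \eqref{eq:cell}.
Then
\[
G_\sigma(x_Lx_Ax_B)=(-1)^{\binom{|L|}{2}+|L||A|}\,x_Lx_Ay_Ly_B.
\]
When both monomials are sorted, the inversions involving $L$ occur on both sides.
Those between $A$ and $B$ occur only on the left, and there are $|A||B|-\sum_{b\in B}|A|_{<b}$ of them.
The factor $(-1)^{|S|-1}$ and the sign in $\phi$ together contribute $(-1)^{|A|}$.
Since $|A|+|L||A|+|A||B|\equiv|S||A|$ modulo $2$, the total sign is $(-1)^\varepsilon$.
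\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dictionary}]
Let $|L|=i+1$.
We have $\theta G_\sigma=(-1)^{i+1}G_{\ol\sigma}$, so \eqref{eq:phi} and Lemma~\ref{lem:sign} give $T\Delta^\sigma=(-1)^i\Delta^{\ol\sigma}$.
By the same two results, the formula $d\Delta^\sigma=\Delta^{\bd\sigma}$ follows from
\begin{equation}\label{eq:G}
DG_\sigma-(-1)^{|L|}G_\sigma D=\sum_{l\in L}(-1)^{|L|_{>l}}\bigl(G_{\sigma^{l,-}}-G_{\sigma^{l,+}}\bigr).
\end{equation}
If $L\not\subseteq S$, the left-hand side vanishes on $x_S$.
So does each difference on the right, since its two terms are both zero if $l\in S$, and are equal if $l\notin S$.
On $x_Lx_N$, using $Df=fD$, the left-hand side gives
\[
(D\omega_L)f(x_N)=\sum_{l\in L}\omega_{L\setminus l}\,(y_l-x_l)\,f(x_N).
\]
The right-hand side gives the same, because $x_L=(-1)^{|L|_{>l}}x_{L\setminus l}\,x_l$.
This proves \eqref{eq:G}.
\end{proof}

\end{document}
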